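# Distribution-Free Semisupervised Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Semisupervised regression rests on an assumption that ties the regression function to the distribution of the features. Graph methods assume that the regression function has Dirichlet energy at most $\theta$, where the energy is weighted by that distribution. We determine how much unlabeled data this assumption requires, with no condition on the feature distribution: no density, manifold, condition number or bound on the dimension. (a) A graph Laplacian estimator attains the minimax risk $R^*$ of an oracle that knows the distribution, up to a universal constant, once the number $N$ of feature vectors satisfies $N/\log N\gtrsim R^*/\theta$. This requirement cannot be improved in general, and we also find the minimax risk for smaller $N$, up to the same logarithm. (b) The proof uses a new inequality: for any bounded kernel, sampling cannot shrink a Laplacian eigenvalue by more than a factor $1-\varepsilon$ unless that eigenvalue is $O(\log N/N)$. (c) The bandwidth and the degree of density sensitivity can be chosen from the data.

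## 1 Introduction

To profit from unlabeled data, one usually assumes a tie between the marginal distribution $P$ of the features $X$ and the regression function $f(x)=\mathbb E[Y\mid X=x]$. The cluster and manifold assumptions are ties of this kind. Azizyan, Singh and Wasserman (2011, 2013) unified them by asking that $f$ be smooth in a density-sensitive distance. They found classes on which a semisupervised estimator beats every supervised one, and they showed that the sensitivity can be learned from the data. They left diffusion-based smoothness and densities that approach zero for future work.

Such results concern specially chosen classes. They do not say, for an arbitrary $P$, how small the risk can be or how many unlabeled points it takes to get there. The difficulty is that the usual conditions for estimating the geometry, such as a smooth density bounded below on a regular support, are also the conditions under which unlabeled data tend not to help (Lafferty and Wasserman, 2007).

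We answer both questions for the mean-square form of density-sensitive smoothness, which is the form used by graph Laplacian methods. Every $P$ has a *profile* $\Phi_P(t)$, the cost of estimation at regularization level $t$. Suppose we have $n$ labeled and $m$ unlabeled points, and $f$ has energy at most $\theta$. Over all problems whose profile is at most a constant times that of $P$, the minimax risk is

$$\min_{0\le t\le n+m}\{t\theta+\Phi_P(t)\},$$

up to universal constants and one logarithmic factor in the range of $t$. An oracle that knows $P$ attains the same minimum without the constraint on $t$. So unlabeled data widen the range of usable regularization levels, and they help when the good levels lie beyond $n$.

Our contributions are as follows. (a) We prove this formula, with an estimator that solves a convex program on the sample graph. (b) We prove that sampling does not create spurious small Laplacian eigenvalues, down to the optimal scale $\log N/N$, for every distribution and every bounded kernel. (c) We show that the estimator adapts to the bandwidth and the density sensitivity, and remains competitive with any given supervised estimator.

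*Related Work.* Gains from unlabeled data under cluster and manifold conditions were established by Rigollet (2007), Singh et al. (2008) and Moscovich et al. (2017). The oracle that knows $P$ was proposed as a benchmark by Ben-David et al. (2008); see Dughmi and Pour (2026) for recent results in binary classification. Density-weighted energies go back to Bousquet et al. (2004), and regression on Laplacian eigenvectors to Belkin and Niyogi (2004). Minimax theory for these methods assumes a regular density (Green et al., 2021) or a given graph with polynomial eigenvalue growth (Kirichenko and van Zanten, 2017). The bounds of Johnson and Zhang (2007) and Oberman (2026) also treat the graph as given. Zhai et al. (2024) allow general Mercer kernels, with an unlabeled-sample error of order $(n+m)^{-1/2}$ times powers of the regularization parameter.

General bounds for sampled spectra have additive errors of order $N^{-1/2}$ or larger (von Luxburg et al., 2008; Rosasco et al., 2010; Vizuete et al., 2020), so they say nothing about smaller eigenvalues. Bahmani et al. (2016) give additive bounds for random vertex deletion in finite graphs. Relative errors are known on manifolds (Calder and García Trillos, 2022) and, most generally, under weak geometric regularity of the measure (Divol, 2026). Under those conditions much smaller eigenvalues can be resolved. We know of no earlier result that reaches the scale $\log N/N$, or the oracle risk, without regularity.

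Several of our tools are borrowed. The filter is that of Pinsker (1980). The duality argument is related to Juditsky and Nemirovski (2018), whose general bounds lose a logarithm. Czaja and Ehler (2013) added potentials to graph Laplacians for a different purpose. Combining vertex elimination with matrix concentration is familiar from Laplacian solvers (Kyng and Sachdeva, 2016).

*Outline.* Section 2 defines the model and the profile. Section 3 gives the estimator and the upper and lower bounds. Section 4 treats adaptation, and Section 5 discusses limitations. Section 6 proves the upper bound. The remaining proofs are in the appendix.

## 2 Definitions

Let $P$ be any probability measure on a standard Borel space $\mathcal X$, and write $\|\cdot\|$ for the norm of $L^2(P)$. A *kernel* is a symmetric measurable function $W:\mathcal X^2\to[0,1]$, for example $W(x,y)=1\{|x-y|\le h\}$. The kernel is known and $P$ is not.

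**Laplacian and energy:** Put

$$d(x)=\int W(x,y)\,dP(y),\qquad Af(x)=\int W(x,y)f(y)\,dP(y),\qquad L=d-A,$$

where a function acts by multiplication. The energy of $f$ is

$$\mathcal E_P(f)=\langle f,Lf\rangle=\frac12\iint W(x,y)\,(f(x)-f(y))^2\,dP(x)\,dP(y).$$

Let $0=\lambda_1\le\lambda_2\le\cdots$ be the min-max eigenvalues of $L$. We make one assumption.

**A1) Semisupervised smoothness:** $|Y|\le1$ and $\mathcal E_P(f)\le\theta$, where $\theta>0$.

Thus $f$ varies slowly where $P$ has much mass, and it may jump across empty regions. For a small bandwidth and a smooth density $p$, the energy is formally proportional to $\int|\nabla f|^2p^2$. Section 4 covers other powers of $p$. If $|f(x)-f(y)|\le C_1D_\alpha(x,y)^\beta$ for the distance $D_\alpha$ of Azizyan et al. (2011), then A1 holds for any $\theta\ge\frac12\iint W\min(4,C_1^2D_\alpha^{2\beta})\,dP\,dP$.

We observe i.i.d. pairs $(X_i,Y_i)$, $i\le n$, and independent draws $X_{n+1},\dots,X_{n+m}$ from $P$. Put $N=n+m+1$; the last index is reserved for the test point. The risk of $\hat f$ is $\mathbb E\|\hat f-f\|^2$. The *oracle risk* $R^*(P)$ is the minimax risk over all joint laws that have marginal $P$ and satisfy A1, for estimators that know $P$.

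**Profile:** A *potential* is a bounded measurable function $v\ge0$. Define

$$\Phi_P(t)=\inf_v\Big\{\int v\,dP+\frac1n\operatorname{tr}(I-tL-v)_+\Big\},\qquad 
\Psi_P(T)=\inf_{0\le t\le T}\{t\theta+\Phi_P(t)\}.$$

Here $(\cdot)_+$ is the positive part of a self-adjoint operator, and the trace may be infinite. With $v=0$, the trace is a smoothed count of the eigenvalues below $1/t$. The potential lets us give up on a region at a cost equal to its mass.

We say that an operator or quadratic form is *at least $\kappa$ in codimension $k$* if it dominates $\kappa$ times the squared norm on a subspace of codimension at most $k$. We use three facts.

- **(F1)** If $tL+v$ is at least $1$ in codimension $k$, then $\operatorname{tr}(I-tL-v)_+\le k$. In particular, $\Phi_P(1/\lambda_{k+1})\le k/n$.
- **(F2)** $\Phi_P(t)$ does not increase when $tW$ is increased pointwise.
- **(F3)** $1/n\le\Phi_P(t)\le1$. For the upper bound take $v=1$. For the lower bound, testing on the constant function gives $\operatorname{tr}(I-tL-v)_+\ge(1-\int v\,dP)_+$.

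The letters $c,C$ denote positive universal constants that may change from line to line. Subscripts show any other dependence. We write $\operatorname{clip}$ for truncation to $[-1,1]$.

## 3 Graph-Based Inference

To predict at $x$, set $X_N=x$. Let $P_N$ be the empirical measure of $X_1,\dots,X_N$, and let $L_N$ be its Laplacian on $L^2(P_N)$. Given $t\ge0$, let $\hat v$ be the potential of least $L^2(P_N)$ norm that attains $\Phi_{P_N}(t)$. It solves a finite-dimensional convex program that does not involve the labels. Let $(\mu_j,\varphi_j)$ be orthonormal eigenpairs of $tL_N+\hat v$, and put $n'=\lceil n/2\rceil$.

**Semisupervised spectral estimator:**

$$\hat f_t(x)=\operatorname{clip}\Big(\sum_j(1-\mu_j)_+\,\hat c_j\,\varphi_j(x)\Big),\qquad \hat c_j=\frac1{n'}\sum_{i\le n'}Y_i\,\varphi_j(X_i).$$

### 3.1 Upper bound for the semisupervised estimator

**Theorem 1.** *There are universal constants $c_0,C$ such that the following holds for every $W$, $P$, $n\ge1$ and $m\ge0$. If $|Y|\le1$ and $0\le t\le T_N:=c_0N/\log N$, then*

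$$\mathbb E\|\hat f_{4t}-f\|^2\le 8t\,\mathcal E_P(f)+16\,\Phi_P(t)+\frac C{N^2}.$$

The proof is in Section 6. By (F3) the last term is at most $C\Phi_P(t)$, so under A1 the best choice of $t$ has risk at most $C\Psi_P(T_N)$. By (F1), the risk is at most

$$C\Big(\frac kn+\frac\theta{\lambda_{k+1}}\Big)\qquad\text{whenever }\lambda_{k+1}\ge\frac1{T_N}.$$

For example, suppose $P$ has $k$ clusters and $f$ is nearly constant on each. The rate $k/n$ then needs a number of feature vectors that is nearly linear in $1/\lambda_{k+1}$, whatever the shape or dimension of the clusters.

The main step is the following inequality, which is proved in the appendix.

**Theorem 2.** *For each $\varepsilon\in(0,1)$ there are $c_\varepsilon,C_\varepsilon>0$ with the following property. Let $N\ge2$ and $0\le t\le c_\varepsilon N/\log N$. Let $v$ be a potential such that*

*(i) $td+v\ge1$ almost everywhere, and (ii) $tL+v$ is at least $1$ in codimension $k$.*

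*Let $X_1,\dots,X_N$ be i.i.d. from $P$. With probability at least $1-C_\varepsilon N^{-2}$, all $g$ in some subspace of $\mathbb R^N$ of codimension at most $k$ satisfy*

$$\frac t{N^2}\sum_{i<j}W(X_i,X_j)(g_i-g_j)^2+\frac1N\sum_iv(X_i)g_i^2\ \ge\ \frac{1-\varepsilon}N\sum_ig_i^2.\tag{1}$$

*In particular, if $P$ has no atoms, then with probability at least $1-C_\varepsilon/N$,*

$$\lambda_k(L_N)\ge(1-\varepsilon)\lambda_k(L)-\frac{\log N}{c_\varepsilon N}\qquad\text{for all }k\le N.\tag{2}$$

No reverse inequality holds in this generality, because the sample can miss a component of tiny mass.

The difficulty is that edges sharing a vertex are dependent, and each vertex changes the form by a large amount in its own coordinate. We therefore divide the sample into blocks and discard the edges within blocks. The coordinates of one block can then be eliminated exactly. What remains is a sum of independent small matrices.

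### 3.2 Lower bounds for any estimator

We first check that the profile is the right benchmark for each individual $P$.

**Theorem 3.** *For every $W$, $P$, $n$ and $\theta$,*

$$\frac1{3200}\,\Psi_P(\infty)\le R^*(P)\le\Psi_P(\infty).$$

The next result shows that the restriction on $t$ in Theorem 1 applies to all estimators.

**Theorem 4.** *Let $W(x,y)=1\{|x-y|\le1\}$ on $\mathbb R^D$, where $D\ge C\log(2n)$. Let $T\ge24n$ and $1/n\le\rho\le1$. There is a finite family of joint laws with $|Y|\le1$, $\mathcal E_P(f)=0$ and*

$$\Phi_P(t)\le\frac2n+\frac\rho2\,1\{t<T\}\qquad\text{for all }t,$$

*over which every estimator has maximum risk at least $(\rho/8)\,e^{-6m/T}$.*

The construction simplifies the tendrils of Azizyan et al. (2013). Two heavy points carry opposite labels. Each of many lighter points is joined to one of them by a bridge of mass $3/T$. The oracle knows where the bridges are, while an estimator has to sample them.

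Together these theorems give the formula in the introduction.

**Corollary 1.** *Fix $W$ and $P$. Let $\mathcal C$ consist of all kernels and joint laws that satisfy A1 and whose profile is at most $3\Phi_P(t)$ for every $t$. For estimators that are told the kernel,*

$$c\,\Psi_P(24N)\le\inf_{\hat f}\sup_{\mathcal C}\mathbb E\|\hat f-f\|^2\le C\,\Psi_P(T_N).$$

*If $W$ is the kernel of Theorem 4, the same holds with the kernel fixed throughout $\mathcal C$.*

Taking $m=0$ gives the supervised minimax risk. Hence, up to the logarithm, unlabeled data help on $\mathcal C$ if and only if $\Psi_P(n)\gg\Psi_P(\infty)$. We can also read off the sample size needed to match the oracle.

**Corollary 2.** *Let $R\ge4/n$.*

*(a) If $N/\log N\ge CR/\theta$, a single estimator has risk at most $CR$ for all laws that satisfy A1 and have $R^*(P)\le R$.*

*(b) Suppose $R/\theta\ge48n$ and $W$ is the kernel of Theorem 4. Then every estimator has risk at least $\frac18e^{-12m\theta/R}$ for some law that satisfies A1 and has $R^*(P)\le R$.*

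So order $(R/\theta)\log(R/\theta)$ feature vectors suffice, and order $(R/\theta)\log(1/R)$ are necessary as $R\to0$. These orders agree when $R/\theta$ is polynomial in $1/R$. It follows that the range of $t$ in Theorems 1 and 2 is optimal up to the constant. When $R/\theta\le cn/\log n$, part (a) shows that no unlabeled data are needed, whatever $P$ may be.

## 4 Adaptive Semisupervised Inference

In practice we know neither $\theta$, nor the bandwidth, nor how strongly the density should weight the energy. For a kernel $K$ and $\alpha\in\mathbb R$, put

$$q(x)=\max\Big\{\frac{C_2\log N}N,\ \int K(x,y)\,dP(y)\Big\},\qquad 
W_{K,\alpha}(x,y)=\frac{K(x,y)\,q(x)^\alpha q(y)^\alpha}{\omega},$$

where $\omega=\sup_xq(x)^{2\alpha}$ and $C_2$ is a large universal constant. This is the reweighting of Coifman and Lafon (2006), with a floor at the level below which the density cannot be estimated. The energy now corresponds formally to $\int|\nabla f|^2p^{2+2\alpha}$, so $\alpha$ sets the strength of the semisupervised assumption. Write $\mathcal E^{K,\alpha}_P$ and $\Phi^{K,\alpha}_P$ for the energy and profile of $W_{K,\alpha}$.

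The kernel $W_{K,\alpha}$ depends on $P$. We replace it by $\hat W(x,y)=K(x,y)\hat q(x)^\alpha\hat q(y)^\alpha$, where $\hat q$ is computed from $P_N$. Let $\mathcal K$ be a finite set of kernels and let $\mathcal A\subset[-a,a]$ be finite. The candidates are the estimators $\hat f_t$ built from $\hat W$, for $K\in\mathcal K$, $\alpha\in\mathcal A$ and $t=2^j$ with $j$ an integer, $|j|\le C_a\log N$. We add any one supervised estimator $\hat f_{\rm sup}$ with values in $[-1,1]$. Let $\hat f$ be the candidate with the least squared error on an independent validation set of $n$ pairs.

**Theorem 5.** *Suppose $|Y|\le1$, and put $\Delta=C_a\{1+\log(|\mathcal K||\mathcal A|)+\log\log(3N)\}/n$. For every $P$,*

$$\mathbb E\|\hat f-f\|^2\le C_a\min_{K,\alpha}\ \inf_{0\le t\le T_N}\big\{t\,\mathcal E_P^{K,\alpha}(f)+\Phi_P^{K,\alpha}(t)\big\}+\Delta .$$

*In addition, $\mathbb E\|\hat f-f\|^2\le2\,\mathbb E\|\hat f_{\rm sup}-f\|^2+\Delta$.*

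The proof is in the appendix. Up to constants and the remainder $\Delta$, the estimator does as well as Theorem 1 would with the best kernel, sensitivity and regularization level.

## 5 Discussion

Under the energy assumption, the regularization level that an oracle would choose is also the number of feature vectors needed to imitate it. Dimension, curvature and separation affect the answer only through the profile.

The results have three limitations. First, the bounds in Corollary 1 differ by a logarithm in the argument of $\Psi_P$. Corollary 2 shows that this logarithm is sometimes necessary, but it may be removable for slowly varying profiles.

Second, Theorems 1 and 3 hold for each $P$, whereas the lower bound on the unlabeled sample size holds over a class. A distribution with regular geometry may need fewer points. Proposition 1 below bounds the risk by the profile of the sample itself, so $\hat f_t$ benefits whenever that happens.

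Third, our optimality statements concern energy classes. For the Hölder classes of Azizyan et al. (2011), Theorem 1 gives an upper bound without regularity conditions, but we do not claim that it is sharp there.

## 6 Proof of Theorem 1

We bound the risk by the sample profile and then compare that with the population profile. Let $X_N\sim P$ be independent of the data, so that the risk equals $\mathbb E(\hat f_t(X_N)-f(X_N))^2$.

**Proposition 1.** *For every $t\ge0$,*

$$\mathbb E\big[(\hat f_t(X_N)-f(X_N))^2\mid P_N\big]\le\min\big\{4,\ 2t\,\mathcal E_{P_N}(f)+4\,\Phi_{P_N}(t)\big\}.$$

*This remains true for any symmetric nonnegative weights that are a function of $P_N$.*

*Proof.* Condition on $P_N$. The eigenpairs are then fixed, and the features appear in uniformly random order. So $\hat c_j$ is unbiased for $c_j=\int f\varphi_j\,dP_N$. Each of its summands has second moment at most $1$. Two distinct summands have nonpositive covariance, because the features are drawn without replacement. Hence $\operatorname{Var}\hat c_j\le1/n'$.

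Let $\tilde f=\sum_j(1-\mu_j)_+\hat c_j\varphi_j$. Since $\min(\mu,1)^2\le\mu$ and $|f|\le1$,

$$\begin{aligned}
\mathbb E\int(\tilde f-f)^2dP_N&\le\sum_j\mu_jc_j^2+\frac1{n'}\sum_j(1-\mu_j)_+\\
&\le t\,\mathcal E_{P_N}(f)+\int\hat v\,dP_N+\frac2n\operatorname{tr}(I-tL_N-\hat v)_+\\
&\le t\,\mathcal E_{P_N}(f)+2\,\Phi_{P_N}(t).
\end{aligned}$$

Given also the first $n'$ pairs, $X_N$ is uniform on the remaining $N-n'\ge N/2$ sample points. Its expected squared error is therefore at most twice this bound. Clipping does not increase the error, and it bounds the squared error by $4$. ∎

**Proposition 2.** *Let $c_0=c_{1/2}/2$, with $c_{1/2}$ from Theorem 2. For $t\le T_N$,*

$$\mathbb E\,\Phi_{P_N}(4t)\le4\,\Phi_P(t)+CN^{-2}.$$

*Proof.* Fix a potential $v$ for which $u=\operatorname{tr}(I-tL-v)_+$ is finite. The spectral subspace of $tL+v$ for $[0,1/2)$ has dimension at most $2u$. So $2tL+2v$ is at least $1$ in codimension $\lfloor2u\rfloor$.

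Let $S=\{td+v<1/2\}$. Suppose $S$ contains $j$ disjoint sets of positive mass, and let $e_1,\dots,e_j$ be their normalized indicators. These are orthonormal. Since $\langle e_i,Ae_i\rangle\ge0$, we have $\langle e_i,(I-tL-v)e_i\rangle>1/2$. Hence $j\le2u$. It follows that, up to a null set, $S$ consists of at most $2u$ points.

The pair $(2t,\,2v+1_S)$ satisfies (i) and (ii) of Theorem 2 with $k=\lfloor2u\rfloor$. Apply that theorem with $\varepsilon=1/2$. Identify $L^2(P_N)$ with the vectors in $\mathbb R^N$ that agree on repeated sample points, and restrict further to functions that vanish on $S$. We find that, with probability at least $1-CN^{-2}$, the operator $4tL_N+4v$ on $L^2(P_N)$ is at least $1$ in codimension $\lfloor4u\rfloor$. On this event, (F1) gives

$$\Phi_{P_N}(4t)\le4\int v\,dP_N+\frac{4u}n.$$

Off this event, $\Phi_{P_N}(4t)\le1$. Take expectations and then the infimum over $v$. ∎

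Since $\mathbb E\,\mathcal E_{P_N}(f)\le\mathcal E_P(f)$, Theorem 1 follows from Proposition 1 at level $4t$ and Proposition 2. ∎

## References

- Azizyan, M., Singh, A. and Wasserman, L. (2011). Adaptive semisupervised inference. arXiv:1111.6410.
- Azizyan, M., Singh, A. and Wasserman, L. (2013). Density-sensitive semisupervised inference. *Ann. Statist.* 41.
- Bahmani, S., Romberg, J. and Tetali, P. (2016). Algebraic connectivity under site percolation in finite weighted graphs. arXiv:1612.05986.
- Belkin, M. and Niyogi, P. (2004). Semi-supervised learning on Riemannian manifolds. *Mach. Learn.* 56.
- Ben-David, S., Lu, T. and Pál, D. (2008). Does unlabeled data provably help? *COLT*.
- Bousquet, O., Chapelle, O. and Hein, M. (2004). Measure based regularization. *NIPS* 16.
- Calder, J. and García Trillos, N. (2022). Improved spectral convergence rates for graph Laplacians on ε-graphs and k-NN graphs. *Appl. Comput. Harmon. Anal.* 60.
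- Coifman, R. and Lafon, S. (2006). Diffusion maps. *Appl. Comput. Harmon. Anal.* 21.
- Czaja, W. and Ehler, M. (2013). Schroedinger eigenmaps for the analysis of biomedical data. *IEEE Trans. PAMI* 35.
- Divol, V. (2026). Spectral stability of empirical metric-measure Laplacians. arXiv:2608.23150.
- Dughmi, S. and Pour, A. F. (2026). Relatively smart II: tractable or semi-supervised instance-optimal learning. arXiv:2609.10886.
- Green, A., Balakrishnan, S. and Tibshirani, R. J. (2021). Minimax optimal regression over Sobolev spaces via Laplacian eigenmaps on neighborhood graphs. arXiv:2111.07394.
- Györfi, L., Kohler, M., Krzyżak, A. and Walk, H. (2002). *A Distribution-Free Theory of Nonparametric Regression*. Springer.
- Johnson, R. and Zhang, T. (2007). On the effectiveness of Laplacian normalization for graph semi-supervised learning. *JMLR* 8.
- Juditsky, A. and Nemirovski, A. (2018). Near-optimality of linear recovery in Gaussian observation scheme under $\|\cdot\|_2^2$-loss. *Ann. Statist.* 46.
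- Kirichenko, A. and van Zanten, H. (2017). Minimax lower bounds for function estimation on graphs. arXiv:1709.06360.
- Koltchinskii, V. and Giné, E. (2000). Random matrix approximation of spectra of integral operators. *Bernoulli* 6.
- Kyng, R. and Sachdeva, S. (2016). Approximate Gaussian elimination for Laplacians. *FOCS*.
- Lafferty, J. and Wasserman, L. (2007). Statistical analysis of semi-supervised regression. *NIPS*.
- Moscovich, A., Jaffe, A. and Nadler, B. (2017). Minimax-optimal semi-supervised regression on unknown manifolds. *AISTATS*.
- Oberman, A. M. (2026). Fast rates for semi-supervised learning via data-augmentation graph regularization. arXiv:2607.07513.
- Pinsker, M. S. (1980). Optimal filtering of square-integrable signals in Gaussian noise. *Probl. Inf. Transm.* 16.
- Rigollet, P. (2007). Generalization error bounds in semi-supervised classification under the cluster assumption. *JMLR* 8.
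- Rosasco, L., Belkin, M. and De Vito, E. (2010). On learning with integral operators. *JMLR* 11.
- Singh, A., Nowak, R. and Zhu, X. (2008). Unlabeled data: now it helps, now it doesn't. *NIPS*.
- Sion, M. (1958). On general minimax theorems. *Pacific J. Math.* 8.
- Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* 6.
- Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.
- Vizuete, R., Garin, F. and Frasca, P. (2020). The Laplacian spectrum of large graphs sampled from graphons. arXiv:2004.09177.
- von Luxburg, U., Belkin, M. and Bousquet, O. (2008). Consistency of spectral clustering. *Ann. Statist.* 36.
- Zhai, R., Pukdee, R., Jin, R., Balcan, M.-F. and Ravikumar, P. (2024). Spectrally transformed kernel regression. *ICLR*.

## Appendix

### Results used in the proof of Theorem 2

**Lemma 1.** *Let $H_1,\dots,H_l$ be i.i.d. $p\times p$ matrices with $0\preceq H_i\preceq bI$ and mean $\bar H$. For $0<s<1$, with probability at least $1-2p\exp\{-ls^2/(3(b+1))\}$,*

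$$(1-s)\bar H-sI\preceq\frac1l\sum_iH_i\preceq(1+s)\bar H+sI.$$

*Proof.* Consider $l$ i.i.d. positive semidefinite $p\times p$ matrices with mean $I$ and norm at most $b'$. By the matrix Chernoff bound (Tropp, 2012, Theorem 1.1), their average has spectrum in $[1-s,1+s]$ except with probability $2p\exp\{-ls^2/(3b')\}$. Apply this to $(\bar H+I)^{-1/2}(H_i+I)(\bar H+I)^{-1/2}$, with $b'=b+1$. ∎

The next lemma samples a block of vertices that has no internal edges. Write $[M]=\{1,\dots,M\}$. Let $U$ be a finite set with a positive measure $\nu$, and let $Q_0$ be a nonnegative quadratic form on $L^2(\nu)$. Let $w:U\times[M]\to[0,1]$, $v:[M]\to[0,\infty)$ and $\tau\ge0$. For $y\in[M]$ put

$$Q_y(f,z)=\tau\int w(x,y)(f(x)-z)^2d\nu(x)+v(y)z^2,\qquad a(y)=\tau\int w(x,y)\,d\nu(x)+v(y).$$

A list $y_1,\dots,y_l$ of elements of $[M]$ defines a form $Q$ and a squared norm $B$ on $L^2(\nu)\times\mathbb R^l$:

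$$Q(f,g)=Q_0(f)+\frac1l\sum_jQ_{y_j}(f,g_j),\qquad B(f,g)=\|f\|_\nu^2+\frac1l\sum_jg_j^2 .$$

**Lemma 2.** *Let $0<\eta\le\kappa\le1$, and suppose $a(y)\ge\kappa+\eta$ for all $y$. Suppose that $Q$ is at least $\kappa$ in codimension $k$ for the full list $1,\dots,M$. Then, for a list of $l$ independent uniform draws, $Q$ is at least $\kappa-\eta$ in codimension $k$ with probability at least*

$$1-4|U|\exp\Big\{-\frac{l\eta^4}{2000(1+\tau)}\Big\}.$$

*Proof.* Define a linear functional and a nonnegative quadratic form by

$$z_y(f)=\frac{\tau\int w(x,y)f(x)\,d\nu(x)}{a(y)-\kappa},\qquad q_y(f)=Q_y(f,z_y(f)).$$

Completing the square gives

$$Q_y(f,z)-\kappa z^2=q_y(f)-\kappa z_y(f)^2+(a(y)-\kappa)(z-z_y(f))^2.\tag{3}$$

By Cauchy–Schwarz, $(\tau\int wf\,d\nu)^2\le a(y)\tau\|f\|_\nu^2$. Also $a(y)/(a(y)-\kappa)\le2/\eta$. Therefore

$$z_y(f)^2\le\frac{2\tau}{\eta^2}\|f\|_\nu^2,\qquad q_y(f)\le2\tau\|f\|_\nu^2+2a(y)z_y(f)^2\le\frac{10\tau}{\eta^2}\|f\|_\nu^2 .$$

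Write $\mathrm E$ for the average over $[M]$ and $\hat{\mathrm E}$ for the average over the random list. Put

$$b(f)=\|f\|_\nu^2+\mathrm E\,z_y(f)^2,\qquad\hat b(f)=\|f\|_\nu^2+\hat{\mathrm E}\,z_y(f)^2 .$$

Apply Lemma 1 with $s=\eta/8$ to the forms $q_y$ and $z_y^2$. With the stated probability, all $f$ satisfy

$$\hat{\mathrm E}\,q_y(f)\ge(1-s)\,\mathrm E\,q_y(f)-s\|f\|_\nu^2,\qquad\hat b(f)\le(1+s)\,b(f).$$

Let $F$ be the set of $f$ for which $(f,(z_y(f))_{y\in[M]})$ lies in the subspace given by the hypothesis. Since $z_y$ is linear, $F$ is a subspace of codimension at most $k$. On $F$ we have $Q_0+\mathrm Eq_y\ge\kappa b$, and hence

$$Q_0+\hat{\mathrm E}q_y\ge(\kappa-2s)\,b\ge(\kappa-3s)\,\hat b.\tag{4}$$

Now take $f\in F$ and any $g\in\mathbb R^l$, and put $h_j=g_j-z_{y_j}(f)$. Since $z_{y_j}^2\le2g_j^2+2h_j^2$, we have $B+\hat{\mathrm E}h^2\ge\hat b/2$. By (3),

$$Q-(\kappa-\eta)B\ \ge\ Q_0+\hat{\mathrm E}q_y-\kappa\hat b+\eta\,(B+\hat{\mathrm E}h^2)\ \ge\ Q_0+\hat{\mathrm E}q_y-(\kappa-\eta/2)\,\hat b .$$

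This is nonnegative by (4). Finally, $F\times\mathbb R^l$ has codimension at most $k$. ∎

Lemma 2 needs a finite population. The following crude estimate, in the spirit of Koltchinskii and Giné (2000), supplies one of polynomial size.

**Lemma 3.** *Let $\Gamma$ be a symmetric measurable function with $|\Gamma|\le N$, whose integral operator on $L^2(P)$ has at most $k$ eigenvalues above $1$. Let $Z_1,\dots,Z_M$ be i.i.d. from $P$, with $M=N^{36}$. With probability at least $1-CN^{-4}$, the matrix with entries $M^{-1}\Gamma(Z_i,Z_j)1\{i\ne j\}$ has at most $k$ eigenvalues above $1+3/N$.*

*Proof.* Let $(\gamma_j,\psi_j)$ be the eigenpairs with $|\gamma_j|>N^{-5}$, and define $\psi_j=\gamma_j^{-1}\Gamma\psi_j$ at every point. Put $\Gamma_1(x,y)=\sum_j\gamma_j\psi_j(x)\psi_j(y)$ and $\Gamma_2=\Gamma-\Gamma_1$. Bessel's inequality gives $\sum_j\gamma_j^2\psi_j(x)^2\le N^2$. Hence

$$\sum_j\psi_j(x)^2\le N^{12},\qquad|\Gamma_1|\le N^7,\qquad|\Gamma_2|\le2N^7 .$$

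Let $G$ be the Gram matrix of the $\psi_j$ under the empirical measure of the $Z_i$. In Frobenius norm, $\mathbb E\|G-I\|_F^2\le N^{24}/M$. So the operator norm of $G$ is at most $1+1/N$, except with probability $N^{-10}$. On this event the matrix $(\Gamma_1(Z_i,Z_j)/M)$ has at most $k$ eigenvalues above $1+1/N$. Indeed, the terms with $\gamma_j>1$ have total rank at most $k$, and the sum of the others is at most $\|G\|I$. Deleting the diagonal changes this matrix by at most $N^7/M\le1/N$ in norm.

Let $H$ have entries $M^{-1}\Gamma_2(Z_i,Z_j)1\{i\ne j\}$. In the expansion of $\operatorname{tr}H^4$, each term with four distinct indices has mean $M^{-4}\operatorname{tr}\Gamma_2^4$, and $\operatorname{tr}\Gamma_2^4\le N^{-10}N^2$. At most $6M^3$ terms have a repeated index. Thus

$$\mathbb E\operatorname{tr}H^4\le N^{-8}+6(2N^7)^4/M=97N^{-8}.$$

So $\|H\|\le1/N$ except with probability $97N^{-4}$. Weyl's inequality completes the proof. ∎

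### Proof of Theorem 2

Put $r=\lceil7/\varepsilon\rceil$ and $\eta=r^{-2}$, and take $c_\varepsilon\le\eta/16$. By enlarging $C_\varepsilon$, we may assume that $N$ exceeds any constant depending on $\varepsilon$. Then $t\le\eta N/16$. After changing $v$ on a null set, (i) holds everywhere.

**Passing to a finite population.** Draw $Z_1,\dots,Z_M$ as in Lemma 3. Put $w(i,j)=W(Z_i,Z_j)1\{i\ne j\}$, and regard functions on $\mathcal X$ as functions on $[M]$ through $i\mapsto Z_i$. Let $d_M$, $A_M$ and $L_M=d_M-A_M$ be defined by $w$ and the uniform measure on $[M]$. We claim that, with probability at least $1-CN^{-2}$,

$$td_M+v\ge1-\eta,\qquad\text{and}\qquad tL_M+v\ \text{ is at least }1-\eta\text{ in codimension }k.\tag{5}$$

By Hoeffding's inequality and a union bound, $\max_i|d_M(i)-d(Z_i)|\le1/N$ except with probability $CN^{-2}$. This gives the first statement.

For the second, put $\chi=td+v-1+\eta/4$, so that $\eta/4\le\chi\le t+v$. By (ii), $tA\preceq\chi$ on a subspace of codimension at most $k$. So the operator with kernel

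$$\Gamma(x,y)=\frac{t\,W(x,y)}{\sqrt{\chi(x)\chi(y)}}$$

has at most $k$ eigenvalues above $1$. Moreover $|\Gamma|\le4t/\eta\le N$. Lemma 3 gives $tA_M\preceq(1+3/N)\chi$ on a subspace of codimension at most $k$. On that subspace,

$$tL_M+\Big(1+\frac3N\Big)v\ \succeq\ t(d_M-d)+1-\frac\eta4-\frac{3t}N\ \succeq\ 1-\frac\eta2 .$$

Since $L_M\succeq0$, dividing by $1+3/N\le1+\eta/2$ proves (5). We now condition on a population that satisfies (5).

**Forming blocks.** Consider $r$ blocks, each a list of elements of $[M]$. Let $\nu_i$ be the uniform measure on the entries of block $i$, with repeated entries counted as different vertices. For functions $f_i$ on the blocks, put $\tau=t/(r-2)$ and

$$Q=\tau\sum_{i<j}\iint w(x,y)(f_i(x)-f_j(y))^2d\nu_i(x)\,d\nu_j(y)+\sum_i\int vf_i^2\,d\nu_i,\qquad B=\sum_i\int f_i^2\,d\nu_i .$$

Start with every block equal to the full list. Write $f_i=g+h_i$, where $\sum_ih_i=0$. Expanding the squares gives

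$$Q=r\big\langle g,(\tau(r-1)L_M+v)g\big\rangle+\sum_i\big\langle h_i,(\tau(r-1)d_M+\tau A_M+v)h_i\big\rangle .$$

Since $d_M+A_M\succeq0$,

$$Q\ge r\langle g,(tL_M+v)g\rangle+\sum_i\langle h_i,(td_M+v)h_i\rangle,\qquad\text{while}\qquad B=r\|g\|^2+\sum_i\|h_i\|^2 .$$

By (5), $Q$ is at least $1-\eta$ in codimension $k$. Only the mean $g$ has to be restricted.

**Sampling the blocks.** Choose sizes $l_1,\dots,l_r$ that sum to $N$ and lie within $1$ of $N/r$. Replace the blocks, one at a time, by independent uniform lists of these sizes.

Apply Lemma 1 with $p=1$ to each sampled block and each $y\in[M]$. Except with probability $2rM\exp\{-N\eta^2/(6r(1+t))\}$, all sampled blocks satisfy

$$t\int w(x,y)\,d\nu_i(x)\ge(1-\eta)\,t\,d_M(y)-\eta\qquad\text{for all }y.\tag{6}$$

A full block satisfies (6) trivially.

To replace block $j$, condition on the blocks already sampled, and assume that they satisfy (6). Apply Lemma 2 with $U$ the disjoint union of the other $r-1$ blocks, $\nu$ the sum of their measures, and $Q_0$ the terms of $Q$ that do not involve block $j$. Since $\tau(r-1)\ge t$, (5) and (6) give

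$$a(y)\ge(1-\eta)\big(td_M(y)+v(y)\big)-\eta\ge1-3\eta .$$

So the lemma applies with $\kappa=1-(3+j)\eta$, for $j=1,\dots,r$ in turn. After $r$ steps, $Q$ is at least $1-(r+4)\eta\ge1-2/r$ in codimension $k$.

At each step $|U|\le rN^{36}$, $l_j\ge N/(2r)$ and $\tau\le t\le c_\varepsilon N/\log N$. Hence the total failure probability is at most $N^{-2}$ when $c_\varepsilon$ is small enough.

**Returning to the sample.** The sampled blocks consist of $N$ independent uniform indices. For $N\ge r^2$ we have $|l_i-N/r|\le N/r^2$. Let $Q_N(g)$ be the left side of (1), with weights $w$ on these indices. Restoring the edges within blocks only increases a form, so

$$Q\le\frac{r\,Q_N(g)}{(1-1/r)^2(1-2/r)},\qquad B\ge\frac r{1+1/r}\cdot\frac1N\sum_ig_i^2 .$$

Thus $Q_N$ is at least $(1-2/r)^2(1-1/r)^2/(1+1/r)\ge1-7/r\ge1-\varepsilon$ in codimension $k$.

The indices are independent of $Z_1,\dots,Z_M$, and they are distinct with probability at least $1-N^2/M\ge1/2$. Given that they are distinct, the selected points are i.i.d. from $P$ and $w$ agrees with $W$ on every pair. This conditioning at most doubles the overall failure probability, which proves (1).

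**Eigenvalues.** Let $P$ have no atoms. Inequality (2) is trivial unless $\lambda_k\ge\log N/(c_\varepsilon N)$. In that case take $t=1/\lambda_k$ and $v=0$, so that (ii) holds in codimension $k-1$.

To check (i), suppose that $d\le\lambda_k-2s$ on a set of positive mass, for some $s>0$. The functions supported on that set form an infinite-dimensional space. Since $A$ is compact, this space has an infinite-dimensional subspace on which $|\langle f,Af\rangle|\le s\|f\|^2$. The min-max principle then gives $\lambda_k\le\lambda_k-s$, a contradiction.

So (1) yields $\lambda_k(L_N)\ge(1-\varepsilon)\lambda_k$. A union bound over $k\le N$ gives (2). ∎

### Proof of Theorem 3

Write $\Psi=\Psi_P(\infty)$.

**Upper bound.** Fix $t$ and $v$ with $\operatorname{tr}(I-tL-v)_+<\infty$. Let $(\mu_j,\varphi_j)$ be the eigenpairs of $tL+v$ with $\mu_j<1$. Consider the estimator

$$\sum_j(1-\mu_j)\,\varphi_j\cdot\frac1n\sum_{i\le n}Y_i\varphi_j(X_i).$$

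Its squared bias is at most $\langle f,(tL+v)f\rangle\le t\theta+\int v\,dP$. Its variance is at most $n^{-1}\operatorname{tr}(I-tL-v)_+$. Taking the infimum gives $R^*(P)\le\Psi$.

**Choice of a covariance.** Let $\Sigma=\sum_j\sigma_j^2\,e_j\otimes e_j$ range over the finite-rank operators with $0\preceq\Sigma\preceq I/n$, where the $e_j$ are orthonormal. Put $s(x)=\sum_j\sigma_j^2e_j(x)^2$, and consider

$$\Lambda(t,v;\Sigma)=t\theta+\int v\,dP+\int s\,dP-t\operatorname{tr}(L\Sigma)-\int vs\,dP .$$

Its supremum over $\Sigma$ is $t\theta+\int v\,dP+n^{-1}\operatorname{tr}(I-tL-v)_+$, which is at least $\Psi$.

Restrict to $t\in[0,1/\theta]$ and $0\le v\le1$. This set is convex, and compact when $v$ is given the weak* topology. The function $\Lambda$ is affine and continuous in $(t,v)$, and also in $\Sigma$ for the trace norm. The minimax theorem (Sion, 1958) therefore lets us exchange the minimum and the supremum, which gives

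$$\Psi\le\sup_\Sigma\Big\{\int\min(s,1)\,dP-\frac1\theta\big(\operatorname{tr}(L\Sigma)-\theta\big)_+\Big\}.$$

Choose $\Sigma$ for which the expression in braces is at least $\Psi/2$. Then

$$\int\min(s,1)\,dP\ge\Psi/2,\qquad\operatorname{tr}(L\Sigma)\le2\theta .$$

**Construction of a prior.** Let $\xi$ have the standard Gaussian law $\gamma$, and put $G_\xi=\operatorname{clip}(\sum_j\sigma_j\xi_je_j)$. The map $\xi\mapsto G_\xi$ is $n^{-1/2}$-Lipschitz into $L^2(P)$, and it has mean zero by symmetry. Put $V=\mathbb E\|G_\xi\|^2$. Since $\mathbb E\min(\xi_1^2,1)>1/2$, and by (F3),

$$V\ge\frac12\int\min(s,1)\,dP\ge\frac\Psi4\ge\frac1{4n}.$$

Let $Y\in\{-1,1\}$ have regression function $f_\xi=G_\xi/20$. Clipping does not increase the energy, so $\mathbb E\,\mathcal E_P(f_\xi)\le2\theta/400$. Hence A1 holds with $\gamma$-probability at least $199/200$. Let the prior $\pi$ be $\gamma$ conditioned on that event.

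**Bayes risk.** Let $\hat\pi$ be the posterior. The unlabeled data do not affect it. The Kullback–Leibler divergence of one labeled pair from a pair with a fair coin as label is at most $\|f_\xi\|^2$. So the chain rule gives

$$\mathbb E\,\mathrm{KL}(\hat\pi\,\|\,\gamma)\le\mathrm{KL}(\pi\,\|\,\gamma)+n\,\mathbb E_\pi\|f_\xi\|^2\le\frac1{199}+\frac{nV}{398}\le\frac{nV}{40}.$$

By Talagrand (1996), the squared quadratic Wasserstein distance between $\hat\pi$ and $\gamma$ is at most $2\,\mathrm{KL}(\hat\pi\,\|\,\gamma)$. Since $\mathbb E_\gamma\|G_\xi-h\|^2\ge V$ for every $h\in L^2(P)$, it follows that

$$\big(\mathbb E_{\hat\pi}\|G_\xi-h\|^2\big)^{1/2}\ge\sqrt V-\sqrt{2\,\mathrm{KL}(\hat\pi\,\|\,\gamma)/n}.$$

Take $h=20\hat f$, average over the data and use Jensen's inequality. The Bayes risk is at least

$$\frac V{400}\big(1-20^{-1/2}\big)^2\ge\frac V{800}\ge\frac\Psi{3200}.\qquad∎$$

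### Proof of Theorem 4

**Construction.** Let $J=\lceil n\rho\rceil$, $\beta=\rho/(4J)$ and $\delta=3/T$. Then

$$\delta\le\frac1{8n}\le\beta\le\frac1{4n}.$$

Choose a unit vector $e$, and unit vectors $u_1,\dots,u_J$ orthogonal to $e$ with pairwise distances greater than $1$. A standard packing bound allows this when $D\ge C\log(2n)$. Among the points $\pm e$, $u_j$ and $u_j\pm e$, the only distinct pairs joined by $W$ are $\{u_j,\,u_j\pm e\}$ and $\{u_j\pm e,\,\pm e\}$, with matching signs.

For $\sigma\in\{-1,1\}^J$, let $P_\sigma$ give mass $\beta$ to each $u_j$ and mass $\delta$ to each bridge $b_j=u_j+\sigma_je$. Each of $\pm e$ receives half the remaining mass, which is $h\ge1/4$. Put $f(\pm e)=\pm1$ and $f(u_j)=f(b_j)=\sigma_j$, and let $Y=f(X)$. The energy of $f$ is zero.

**Verifying the profile.** The potential that equals $1$ off $\{e,-e\}$ and $0$ on it gives, by (F1),

$$\Phi_{P_\sigma}(t)\le J(\beta+\delta)+\frac2n\le\frac\rho2+\frac2n\qquad\text{for all }t.$$

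If $g(\pm e)=0$, then

$$\mathcal E_{P_\sigma}(g)=\delta\sum_j\big\{\beta(g(u_j)-g(b_j))^2+h\,g(b_j)^2\big\}.$$

Since $2\beta+\delta\le3h$,

$$\|g\|^2\le\sum_j\big\{2\beta(g(u_j)-g(b_j))^2+(2\beta+\delta)g(b_j)^2\big\}\le T\,\mathcal E_{P_\sigma}(g).$$

So $\Phi_{P_\sigma}(t)\le2/n$ for $t\ge T$, again by (F1).

**Risk.** Let $\sigma$ be uniform. Consider the event that no labeled point equals $u_j$ and no observed point equals $u_j\pm e$. Its probability is

$$(1-\beta-\delta)^n(1-\delta)^m\ge\tfrac12e^{-6m/T}.$$

On this event the law of the data does not depend on $\sigma_j$, so the conditional mean of $(\hat f(u_j)-\sigma_j)^2$ is at least $1$. Multiply by $\beta$ and sum over $j$, using $J\beta=\rho/4$. ∎

### Proof of Corollaries 1 and 2

For the upper bound in Corollary 1, apply Theorem 1 with a $t\le T_N$ that nearly attains $\Psi_P(T_N)$.

For the lower bound, $\mathcal C$ contains all laws with kernel $W$ and marginal $P$ that satisfy A1. So the minimax risk is at least $c\Psi_P(\infty)$, by Theorem 3. By (F2) and (F3), $\mathcal C$ also contains the family of Theorem 4 with $T=24N$ and $\rho=\Phi_P(24N)$. So the minimax risk is at least $c\Phi_P(24N)$. It remains to note that

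$$\Psi_P(T)\le\Psi_P(\infty)+\Phi_P(T).$$

Indeed, if a nearly optimal $t$ for $\Psi_P(\infty)$ exceeds $T$, we may replace it by $T$.

For Corollary 2(a), Theorem 3 gives a $t'$ with $t'\theta+\Phi_P(t')\le3201R$. Then $t=3201R/\theta$ does not depend on $P$, and $\Phi_P(t)\le3201R$ by (F2). Now apply Theorem 1.

For Corollary 2(b), use Theorem 4 with $\rho=1$ and $T=R/(2\theta)$. By Theorem 3, every member of that family has $R^*(P)\le T\theta+2/n\le R$. ∎

### Proof of Theorem 5

We may assume that $N$ is large, since otherwise $\Delta\ge4$ for a suitable $C_a$. For labels and candidates bounded by $1$, Theorem 7.1 of Györfi et al. (2002) states that selection on $n$ validation pairs has risk at most twice the smallest candidate risk, plus $C(1+\log H)/n$, where $H$ is the number of candidates. This proves the second claim. It also reduces the first claim to finding one good candidate.

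Fix $K$, $\alpha$ and $t\le T_N$. Since $\mathcal E_P^{K,\alpha}(f)\le2$, (F2) and (F3) allow us to assume $t\ge1/N$.

For each $i$, condition on $X_i$ and apply the scalar Chernoff bound to $\sum_{j\ne i}K(X_i,X_j)$. If $C_2$ is large, then with probability at least $1-CN^{-2}$,

$$\tfrac12\,q(X_i)\le\hat q(X_i)\le2\,q(X_i)\qquad\text{for all }i\le N.$$

This event depends only on $P_N$. On it, $4^{-a}\omega W_{K,\alpha}\le\hat W\le4^a\omega W_{K,\alpha}$ on the sample.

Because $N^{-2a}\le\omega\le N^{2a}$, the grid contains a value $t'$ between $4^{a+1}t/\omega$ and $2\cdot4^{a+1}t/\omega$. For this value,

$$4t\,W_{K,\alpha}\le t'\hat W\le8\cdot16^a\,t\,W_{K,\alpha}.$$

Apply Proposition 1 to $\hat W$, then (F2), and then Proposition 2 to the fixed kernel $W_{K,\alpha}$. The candidate $(K,\alpha,t')$ has risk at most

$$16^{a+1}\,t\,\mathcal E_P^{K,\alpha}(f)+16\,\Phi_P^{K,\alpha}(t)+CN^{-2}.$$

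Taking the infimum over $K$, $\alpha$ and $t$ completes the proof. ∎
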